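# Popescu's model theorem without radiality or homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu's model theorem on noncommutative varieties assumes that the tuple has the radial property and that the relations are homogeneous. It gives uniqueness only under a further hypothesis. We prove the theorem without the radial property. That property was later claimed to be automatic; we show that it is not. For commutative varieties with arbitrary polynomial relations we determine exactly which tuples have a model. The answer involves a sharp dimension threshold at the boundary. Finally, we prove uniqueness for all full domains, all finitely generated monomial relations and all commutative varieties, and show that it can fail for two quadratic relations.

## 1. Introduction

### 1.1. Setting

Fix integers $n,m\ge1$ and a positive regular polynomial $p=\sum a_\alpha Z_\alpha$ in $n$ noncommuting variables. Thus $a_\alpha\ge0$ for all words $\alpha$, $a_\emptyset=0$, and $a_i>0$ for every letter $i$. For $T\in B(H)^n$ put $\Phi_T(Y)=\sum a_\alpha T_\alpha YT_\alpha^*$.

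The domain $\mathbf D_p^m(H)$ consists of the tuples with $(\mathrm{id}-\Phi_T)^k(I)\ge0$ for $1\le k\le m$. For a two-sided ideal $J\subset\mathbb C\langle Z\rangle$, the variety $\mathcal V_J(H)$ consists of those $T\in\mathbf D_p^m(H)$ with $q(T)=0$ for all $q\in J$. Put
$$\Delta_T=[(\mathrm{id}-\Phi_T)^m(I)]^{1/2},\qquad Q_T=\text{SOT-}\lim_k\Phi_T^k(I).$$

Write $(1-p)^{-m}=\sum b_\alpha Z_\alpha$. On the full Fock space let $S_ie_w=e_{iw}$ and $W_ie_w=\sqrt{b_w/b_{iw}}\,e_{iw}$. Set
$$N=\{q(W)e_\emptyset:q\in J\}^\perp,\qquad B_i=P_NW_i|_N,\qquad \mathcal S=\overline{\operatorname{span}}\{B_\alpha B_\beta^*\}.$$
Let $\mathbb K$ denote the compact operators on $N$.

A **model** of $T$ is a unital $*$-representation $\rho$ of $C^*(B)$ on a space $\mathcal K\supset H$ such that $\rho(B_i)^*|_H=T_i^*$ and $H$ is cyclic for $\rho$. Two models are equivalent if they are intertwined by a unitary fixing $H$ pointwise. By Lemma 2.1, every model has Popescu's form
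$$\rho(B_i)=(B_i\otimes I_{\overline{\Delta_TH}})\oplus\pi(B_i),\qquad \pi(\mathbb K)=0,\quad \Phi_{\pi(B)}(I)=I.\tag{1}$$

### 1.2. Previous results

The main theorem of [P1] (Theorem 6.3) says that $T\in\mathcal V_J(H)$, with $H$ separable, has a model if $J$ is homogeneous and $T$ has the *radial property*: $rT\in\mathcal V_J(H)$ for all $r<1$ near $1$. The model is unique if in addition $\mathcal S=C^*(B)$.

**Radiality.** For homogeneous $J$ the radial property holds when $m=1$, when $p$ is linear, or when $T$ is commuting; see [P1, P2, P3] and, for commutative models, [Po]. Section 1 of [P3] asserts that it always holds, even when $p$ is a free holomorphic function, and uses this to remove the hypothesis from [P1]. The companion paper [P4] builds on [P3]. However, the proof in [P3] interchanges $\Phi_T$ and $\Phi_{rT}$, which need not commute, and Example 3.1 below disproves the assertion. The later dilation theorem of [P5] is stated for radially pure domains.

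**Homogeneity.** For nonhomogeneous $J$, pure tuples ($Q_T=0$) have models [P1, Theorem 6.1]. For other tuples that theorem gives a second summand which need not come from $C^*(B)$. The related question of when $N\ne0$ was settled for principal ideals on the commutative ball by Sampat [Sa], after work of Vavitsas and Zarvalis [VZ].

**Uniqueness.** The equality $\mathcal S=C^*(B)$ remains a hypothesis in [P2, P3, P4], even for $J=0$. It is elementary for $J=0$ and linear $p$. Monomial ideals with $m=1$ and $p=\sum Z_i$ are studied in [SS, KS]. On the commutative ball the equality follows from essential normality, recently proved for homogeneous ideals in [BD, DFT1] and for all ideals in [DFT2].

### 1.3. New results

**Theorem A.** *Suppose $J$ is homogeneous for some choice of positive integer degrees of the variables. Then every $T\in\mathcal V_J(H)$ has a model.*

The assumption that $p$ is a polynomial cannot be dropped. Example 3.2 gives a positive regular free holomorphic $f$ and $T\in\mathbf D_f^2$ with $\|T_1\|>\|W_1\|$.

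Now suppose $J$ contains all commutators, and regard it as an arbitrary ideal of $\mathbb C[z_1,\dots,z_n]$. Let $V$ be its zero set, let $D=\{z:\sum a_\alpha|z_\alpha|^2<1\}$, and define
$$\Gamma=\{\zeta\in V\cap\partial D:\ \zeta\in\overline{V\cap D}\ \text{ or }\ \dim_\zeta(V\cap\partial D)>2m\}.$$
Here $\dim_\zeta$ is the local real dimension. Each $T\in\mathcal V_J(H)$ has a unique positive operator measure $E_T$ on $V\cap\partial D$ with
$$T_\alpha Q_TT_\beta^*=\int z_\alpha\overline{z_\beta}\,dE_T;\tag{2}$$
see §4.1.

**Theorem B.** *If $J$ contains the commutators, then $T\in\mathcal V_J(H)$ has a model if and only if $\operatorname{supp}E_T\subset\Gamma$. In particular, the model theorem holds for the whole variety if and only if $\Gamma=V\cap\partial D$.*

No radicality, smoothness or transversality is assumed. For example, take $p=\sum Z_i$ and $J=(z_1(1-z_1^2-\dots-z_n^2))$. The quadric misses the open ball and meets its boundary in the real sphere $S^{n-1}$. So the model theorem holds for this variety exactly when $n\ge2m+2$.

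**Theorem C.** *Models are unique for all tuples that have one if and only if $\mathcal S=C^*(B)$. Moreover:*

1. *If $J=0$, then $\mathcal S=C^*(W)=C^*(S_1,\dots,S_n)$ for every $p$ and $m$. Hence every $T\in\mathbf D_p^m(H)$ has exactly one model.*
2. *If $J$ is generated by monomials, then $\mathcal S=C^*(B)$ if and only if $J$ is finitely generated.*
3. *If $J$ contains the commutators, then $\mathcal S=C^*(B)$ and $C^*(B)/\mathbb K\cong C(\Gamma)$.*
4. *There is an ideal generated by two homogeneous quadratics for which $\mathcal S\ne C^*(B)$.*

Only part 3 uses the preprint [DFT2]; the new content of that part is the identification of $\Gamma$. We do not characterize existence for general nonhomogeneous noncommutative ideals.

## 2. Models and completely positive maps

This section follows the method of Agler [Ag] and Popescu [P1].

Call $R\ge0$ *admissible for $T$* if there is a completely positive map $\theta:C^*(B)\to B(H)$ with $\theta(B_\alpha B_\beta^*)=T_\alpha RT_\beta^*$. Admissible operators form a convex cone. Since $\|\theta\|=\|R\|$, point-weak$^*$ compactness gives the following closure property:

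$(*)$ If $R_j$ is a bounded net with $R_j$ admissible for $T^{(j)}$, and if $T^{(j)}\to T$ in norm and $R_j\to R$ weakly, then $R$ is admissible for $T$.

**Lemma 2.1.** *Let $J$ be any ideal.*

*(a) If $T$ satisfies the relations in $J$, $Y\ge0$, and $R=\sum b_\alpha T_\alpha YT_\alpha^*$ converges strongly, then $R$ is admissible.*

*(b) If $T\in\mathcal V_J(H)$ and $Q_T$ is admissible, then $T$ has a model.*

*(c) $\mathbb K\subset\mathcal S$, and every model has the form (1).*

*(d) All models are unique if and only if $\mathcal S=C^*(B)$.*

*Proof.* (a) Put $Kh=\sum\sqrt{b_\alpha}\,e_\alpha\otimes Y^{1/2}T_\alpha^*h$. Then $K^*K=R$ and $K^*(q(W)e_\emptyset\otimes h)=q(T)Y^{1/2}h$ for all polynomials $q$. Hence $KH\subset N\otimes H$ and $KT_i^*=(B_i^*\otimes I)K$. Take $\theta(A)=K^*(A\otimes I)K$.

(b) By [P1, Lemma 2.3], $\sum b_\alpha T_\alpha\Delta_T^2T_\alpha^*=I-Q_T$. So $I$ is admissible. Let $\rho$ be the minimal Stinespring dilation of the corresponding $\theta$. The identity $\theta(B_iB_i^*)=\theta(B_i)\theta(B_i)^*$ forces $\rho(B_i)^*H\subset H$, so $\rho$ is a model.

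(c) The vector $e=P_Ne_\emptyset$ is cyclic for $B$, and $(\mathrm{id}-\Phi_B)^m(I)=\langle\cdot,e\rangle e$ by [P1, Theorem 1.3]. Multiplying by $B_\alpha$ on the left and $B_\beta^*$ on the right gives $\mathbb K\subset\mathcal S$.

Therefore every representation splits as $(\mathrm{id}\otimes I_G)\oplus\pi$ with $\pi(\mathbb K)=0$. The bounded sequence $\Phi_{\pi(B)}^k(I)$ has zero $m$-th differences, so it is constant.

For a model, define $C:H\to G$ by $C^*x=P_H(e\otimes x)$. Then $C^*C=\Delta_T^2$. If $C^*x=0$, invariance of $H^\perp$ shows that the reducing subspace $N\otimes x$ is orthogonal to $H$, so $x=0$. Thus $G=\overline{CH}\cong\overline{\Delta_TH}$.

(d) If $\mathcal S=C^*(B)$, use uniqueness of minimal Stinespring dilations. Otherwise, Hahn–Banach and the Jordan decomposition give two distinct states that agree on $\mathcal S$. Let $(\rho_j,\xi_j)$, $j=1,2$, be their GNS representations. The map $\rho_1(B_\alpha)^*\xi_1\mapsto\rho_2(B_\alpha)^*\xi_2$ extends to a unitary between the closed spans of these vectors. It identifies the two compressed tuples with a single $T\in\mathcal V_J$, and $\xi_1$ with $\xi_2$. So $\rho_1,\rho_2$ are inequivalent models of $T$. ∎

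## 3. Removing the radial property

**Proof of Theorem A.** Let $d_i$ be the degree of $Z_i$, and let $L$ be the corresponding degree of $p$. For $0<r<1$, the tuple $T^{(r)}=(r^{d_i/2}T_i)_i$ satisfies the relations in $J$. Write $\Phi=\Phi_T$ and $\Phi_r=\Phi_{T^{(r)}}$. Then
$$r^L\Phi(Y)\le\Phi_r(Y)\le r\Phi(Y)\qquad(Y\ge0).$$

Let $Y\ge0$ be a fixed point of $\Phi$. By induction, $r^{Lk}Y\le\Phi_r^k(Y)\le r^kY$. Put
$$R_r=(1-r)^m(\mathrm{id}-\Phi_r)^{-m}(Y)=(1-r)^m\sum_{k\ge0}\binom{k+m-1}{k}\Phi_r^k(Y).$$
By Lemma 2.1(a), $R_r$ is admissible for $T^{(r)}$. Since $1-r^L\le L(1-r)$, we have $L^{-m}Y\le R_r\le Y$. Also
$$0\le R_r-\Phi_r(R_r)=(1-r)^m(\mathrm{id}-\Phi_r)^{1-m}(Y)\le(1-r)Y.$$

Let $R$ be a weak cluster point of $R_r$ as $r\to1$. The map $\Phi$ is weakly continuous and $\|\Phi_r-\Phi\|\to0$, so $\Phi(R)=R$. By $(*)$, $R$ is admissible for $T$. Thus $Y-R$ is again a positive fixed point, and
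$$Y-R\le(1-L^{-m})Y.$$

Iterating, we write $Y$ as a norm convergent sum of admissible operators. So $Y$ is admissible. Apply this to $Y=Q_T$ and use Lemma 2.1(b). ∎

**Example 3.1 (the radial property can fail).** Let $p=Z_1+Z_2+Z_1^2$, and let $t>0$ satisfy $t+t^2=1$. On $\mathbb C^2$ take $T_1=\sqrt t\,E_{22}$ and $T_2=E_{12}$, where the $E_{ij}$ are matrix units. Then $\Phi_T(I)=I$, so $T\in\mathbf D_p^m$ for every $m$. With $s=r^2$, the $(1,1)$ entry of $(\mathrm{id}-\Phi_{rT})^2(I)$ is
$$1-2s+ts^2+t^2s^3.$$
At $s=1$ this has value $0$ and derivative $t^2>0$. So for every $m\ge2$, $rT\notin\mathbf D_p^m$ for all $r<1$ near $1$.

**Example 3.2 (Theorem A fails for power series).** Use letters $x,y,z$ and $m=2$. For $k\ge1$ put
$$\ell_k=24^k,\qquad n_k=\ell_1+\dots+\ell_k,\qquad \varepsilon_k=2^{-k-1},\qquad v_k=zy^{\ell_k-2}z,$$
and let $n_0=0$. Let $\xi=v_1v_2\cdots$, and write $\xi[j]$ for its prefix of length $j$. Define $f=\sum a_\alpha Z_\alpha$ by
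$$a_x=a_y=a_z=1,\qquad a_{v_k}=2^{\ell_k}-1,\qquad a_{x\xi[n_{k-1}+1]}=\varepsilon_k2^{n_k},\tag{3}$$
by $a_{xw}=b_w$ whenever $w$ is not a prefix of $\xi$, and by $a_\alpha=0$ otherwise.

Here $b_w$ is the coefficient in $(1-f)^{-2}$. It is the sum of $(j+1)a_{\gamma_1}\cdots a_{\gamma_j}$ over all factorizations $w=\gamma_1\cdots\gamma_j$. So the definition is a recursion on length.

*The series $f$ is free holomorphic.* Let $F(s)$ be the sum of $a_\alpha s^{|\alpha|}$ over the words in (3). It converges near $0$ because $n_k=24(n_{k-1}+1)$. Fix $0<s\le1/16$ with $F(s)\le1/4$. The sums $F_j=\sum_{|\alpha|\le j}a_\alpha s^{|\alpha|}$ satisfy $F_{j+1}\le F(s)+s(1-F_j)^{-2}$ whenever $F_j<1$. Hence $F_j\le1/2$ for all $j$.

*We have $b_{xw}\ge2b_w$ for all $w$.* This is immediate if $w$ is empty or is not a prefix of $\xi$. Let $w=\xi[j]$. In a factorization of $w$ with nonzero weight, each complete block $v_i$ is kept whole or split into letters, and an incomplete block is split into letters. For $xw$ we use just one factorization: $x\xi[n_{k-1}+1]$ followed by single letters.

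- If $n_{k-1}<j<n_k$, then $b_w\le n_k2^{n_{k-1}}$ and $b_{xw}\ge\varepsilon_k2^{n_k}\ge2n_k2^{n_{k-1}}$.
- If $j=n_k$, then
$$b_w=2^{n_k}\Big(1+\sum_{i\le k}\frac{2^{\ell_i}-1+\ell_i}{2^{\ell_i}}\Big)\le(2k+1)2^{n_k},\qquad b_{xw}\ge\ell_k\varepsilon_k2^{n_k}\ge2(2k+1)2^{n_k}.$$

Consequently $\|W_x\|^2\le1/2$.

*The tuple.* Write $x\xi=\eta_0\eta_1\cdots$. Put $h_{-1}=3/2$, $h_0=1$, and $h_j=2^{-n_k}$ for $n_{k-1}<j\le n_k$. Then
$$h_j=\sum_{l\ge1}a_{\eta_{j+1}\cdots\eta_{j+l}}h_{j+l}\qquad(j\ge-1).$$
Indeed, this reads $3/2=1+\sum\varepsilon_k$ for $j=-1$, it reads $2^{-n_{k-1}}=2^{\ell_k}2^{-n_k}$ for $j=n_{k-1}$, and it reads $h_j=h_{j+1}$ otherwise.

On an orthonormal basis $(\delta_j)_{j\ge-1}$ define $T_i^*\delta_{j-1}=\sqrt{h_j/h_{j-1}}\,\delta_j$ if $i=\eta_j$, and $T_i^*\delta_{j-1}=0$ otherwise. The last display says $\Phi_T(I)=I$. So $T\in\mathbf D_f^2$, but $\|T_x\|^2=2/3>\|W_x\|^2$.

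## 4. Commutative varieties: proof of Theorem B

### 4.1. Reduction to a spectral problem

Let $\Psi(z)=(\sqrt{a_\alpha}z_\alpha)_{a_\alpha\ne0}\in\mathbb C^d$, and let $\mathbb B$ be the unit ball of $\mathbb C^d$. The polynomial map $\Psi$ has a linear left inverse, and $D=\Psi^{-1}(\mathbb B)$. The ideal $\tilde J=\{f:f\circ\Psi\in J\}$ has zero set $\Psi(V)$.

Let $\mathcal H_m$ be the space on $\mathbb B$ with kernel $k_w(z)=(1-\langle z,w\rangle)^{-m}$. The formula $\phi(q)=\langle q(W)e_\emptyset,x\rangle$ identifies vectors $x\in N$ with the functionals $\phi$ on $\mathbb C[z]/J$ for which
$$\|x\|^2=\sum_\alpha b_\alpha|\phi(z_\alpha)|^2=\sum_j\binom{j+m-1}{j}\sum_{i_1,\dots,i_j}|\phi(\Psi_{i_1}\cdots\Psi_{i_j})|^2<\infty.$$
The right side is the squared norm of the functional $f\mapsto\phi(f\circ\Psi)$ on $\mathcal H_m$. In both spaces, adjoints of multiplication operators act by $\phi\mapsto\phi(q\,\cdot)$. So $\Psi(B)$ is unitarily equivalent to the compression of the coordinate multipliers to $\mathcal H_m\ominus\tilde J$.

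Replacing $T$ by $\Psi(T)$ and $p$ by $Z_1+\dots+Z_d$ preserves $\Phi_T$, the generated algebras and the notion of model. It replaces $\Gamma$ by $\Psi(\Gamma)$. **We may therefore assume that $D=\mathbb B$, $N=\mathcal H_m\ominus J$ and $B_i=P_NM_{z_i}|_N$.** Note that $B$ is a pure row contraction.

The formula $U_i^*Q_T^{1/2}=Q_T^{1/2}T_i^*$ defines commuting operators on the closed range of $Q_T^{1/2}$ with $\sum U_iU_i^*=I$. By Athavale's theorem [At], $U^*$ extends to a commuting normal tuple with spectrum in the sphere. Its spectral measure gives (2). The measure $E_T$ lives on $V$, since $\int|q|^2dE_T=0$ for $q\in J$. It is unique by Stone–Weierstrass.

Define the closed set
$$\Lambda=\{\zeta\in\partial\mathbb B:|f(\zeta)|\le\|f(B)\|\text{ for all polynomials }f\}.$$
For $\zeta\in\Lambda$ there are unit vectors $g_j\in N$ with
$$(B_i^*-\bar\zeta_i)g_j\to0\quad(1\le i\le d),\qquad g_j\to0\text{ weakly}.\tag{4}$$
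To see this, note that the contraction $A=\sum\bar\zeta_iB_i$ satisfies $\|I+A\|=2$. Choose $g_j$ with $\operatorname{Re}\langle Ag_j,g_j\rangle\to1$. Then $\sum_i\|(B_i^*-\bar\zeta_i)g_j\|^2\le2-2\operatorname{Re}\langle Ag_j,g_j\rangle\to0$. Any weak cluster point $g$ has $B_i^*g=\bar\zeta_ig$, so it vanishes by purity.

**Proposition 4.1.** $\Lambda=\Gamma$.

*Proof of Theorem B from the proposition.* If $T$ has a model, then for every polynomial $f$ and every $j$,
$$\int|f|^{2j}dE_T=f(T)^jQ_Tf(T)^{*j}\le\|f(B)\|^{2j}I.$$
Letting $j\to\infty$ gives $\operatorname{supp}E_T\subset\Lambda$.

Conversely, (4) shows that $B_\alpha B_\beta^*\mapsto z_\alpha\overline{z_\beta}$ defines a positive map $\mathcal S\to C(\Lambda)$. It is completely positive because its range is commutative. If $\operatorname{supp}E_T\subset\Lambda$, integrate against $E_T$ and apply Arveson's extension theorem. Then $Q_T$ is admissible, and Lemma 2.1(b) gives a model.

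For the last assertion, each $\zeta\in V\cap\partial\mathbb B$ is a scalar tuple in $\mathcal V_J$ whose measure is $\delta_\zeta$. ∎

### 4.2. The inclusion $\Gamma\subset\Lambda$

For $\lambda\in V\cap\mathbb B$, the kernel $k_\lambda\in N$ is an eigenvector of $B^*$, so $|f(\lambda)|\le\|f(B)\|$. This handles the boundary points of $\overline{V\cap\mathbb B}$.

For the other points we use the energy argument familiar from cyclicity problems; compare [VZ]. Let $\mu$ be surface measure on a closed coordinate ball in a submanifold of $V\cap\partial\mathbb B$ of dimension greater than $2m$. Then $\iint|w-w'|^{-2m}d\mu\,d\mu<\infty$. On the sphere,
$$\operatorname{Re}(1-r^2\langle w,w'\rangle)=1-r^2+\tfrac12r^2|w-w'|^2.\tag{5}$$
So the vectors $\int k_{rw}\overline{\theta(w)}\,d\mu(w)$ are bounded in $\mathcal H_m$, uniformly for $1/2\le r<1$ and Borel $|\theta|\le1$.

Letting $r\to1$, the functionals $f\mapsto\int f\theta\,d\mu$ on polynomials are uniformly bounded in the norm of $\mathcal H_m$. They vanish on $J$, so
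$$\int|f|\,d\mu\le C\|P_Nf\|\le C\|f(B)\|.$$
Applying this to powers of $f$ gives $\operatorname{supp}\mu\subset\Lambda$. Every point of local dimension greater than $2m$ is a limit of points in such supports. Hence $\Gamma\subset\Lambda$.

### 4.3. Representing $N$ by distributions

We use three standard facts about semialgebraic sets. Distance to the empty set is taken to be $1$.

**(S1)** A compact semialgebraic set has a finite stratification into connected real-analytic semialgebraic manifolds, compatible with any given semialgebraic subset, in which the frontier of each stratum is a union of strata of smaller dimension. A semialgebraic set has the same dimension as its real Zariski closure [BCR, §§2.8, 9.1].

**(S2)** Let $M$ be bounded and semialgebraic. Let $Y'$ be compact, semialgebraic and disjoint from $M$, with $\overline M\setminus M\subset Y'$. Every continuous semialgebraic function on $M$ is bounded by $C\operatorname{dist}(\cdot,Y')^{-a}$ for some $C,a$. This is Łojasiewicz's inequality [BCR, §2.6].

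**(S3)** A distribution supported in a compact semialgebraic set $Y$ is a finite sum of derivatives of measures on $Y$. This is the structure theorem for Whitney regular supports [Hö, §2.3], together with [BM, Theorem 6.10].

We also need an *extension principle*. On test functions supported in a fixed ball and away from a compact set $Y'$, consider a finite sum of functionals $\varphi\mapsto\int c\,\Theta\varphi\,d\mu$. Here $\mu$ is a finite measure, $\Theta$ is a constant coefficient differential operator, and $|c|\le C\operatorname{dist}(\cdot,Y')^{-a}$. Taylor's formula at a nearest point of $Y'$ bounds such a functional by a $C^l$ norm of $\varphi$, for some $l$. By Hahn–Banach it extends to a distribution across $Y'$.

Put
$$X=V\cap\overline{\mathbb B},\qquad Y_0=\overline{V\cap\mathbb B}\cup\Gamma.$$
Both sets are compact and semialgebraic. Say that $g\in N$ is *carried by* a compact semialgebraic $Y\subset X$ if there are finitely many measures $\mu_\beta$ on $Y$ with
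$$\langle f,g\rangle=\sum_\beta\int_Y\partial^\beta f\,d\mu_\beta\tag{6}$$
for all holomorphic polynomials $f$. The identity then holds for all $f$ holomorphic near $\overline{\mathbb B}$. By (S3), it suffices to represent $f\mapsto\langle f,g\rangle$ by a distribution supported in $Y$.

**Lemma 4.2.** *Every $g\in N$ is carried by $X$.*

*Proof.* We use a Cauchy–Fantappiè formula in the commutative Banach algebra generated by $B$, as in Waelbroeck's functional calculus.

Let $q_1,\dots,q_r$ generate $J$. Choose polynomials $h_{ij}$ with $q_i(\lambda)-q_i(z)=\sum_jh_{ij}(\lambda,z)(\lambda_j-z_j)$. Let $\eta\ge0$ be smooth, equal to $1$ for $|\lambda|\le3/2$ and to $0$ for $|\lambda|\ge2$. Put $\vartheta=(|\lambda|^2-1)_+^5$ and $\delta=\vartheta+\eta\sum|q_i|^2$. The zero set of $\delta$ is $X$. For $\lambda\notin X$ define
$$s_j(\lambda)=\frac1{\delta}\Big[\vartheta\,\bar\lambda_j\Big(|\lambda|^2-\sum_l\bar\lambda_lB_l\Big)^{-1}+\eta\sum_i\overline{q_i(\lambda)}\,h_{ij}(\lambda,B)\Big],$$
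where the first term is $0$ for $|\lambda|\le1$.

The inverse has norm at most $(|\lambda|-1)^{-1}$, so the bracket is $C^2$ on $\mathbb C^d$. Since $q_i(B)=0$, we have $\sum s_j(\lambda)(\lambda_j-B_j)=I$. Consider
$$\omega=\sum_j(-1)^{j-1}s_j\bigwedge_{l\ne j}\bar\partial s_l\wedge d\lambda_1\wedge\dots\wedge d\lambda_d.$$
From $\sum(\lambda_j-B_j)\bar\partial s_j=0$ we see that each $\lambda_j-B_j$ annihilates $\bar\partial s_1\wedge\dots\wedge\bar\partial s_d$. Multiplying by $s_j$ and summing shows that this product is zero. So $\bar\partial\omega=0$ off $X$. By (S2) applied to $1/\delta$, the form $\omega$ grows at most like a power of $1/\operatorname{dist}(\cdot,X)$.

Choose $\chi\in C_c^\infty(3\mathbb B)$ equal to $1$ on $2\overline{\mathbb B}$. For $|\lambda|\ge2$, $\omega$ is the Cauchy–Fantappiè kernel of the section $\bar\lambda/(|\lambda|^2-\langle z,\lambda\rangle)$, evaluated at $z=B$. Expand the scalar Cauchy–Fantappiè formula [Ra, Ch. IV] in powers of $\langle z,\lambda\rangle$ and substitute $B$. This gives
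$$f(B)=c_d\int f\,\bar\partial\chi\wedge\omega$$
for all polynomials $f$, with a constant $c_d$.

By the extension principle, the scalar form $\langle\omega P_N1,g\rangle$ extends to a current $\tilde\omega$ on $3\mathbb B$. The distribution $u(\varphi)=c_d\,\tilde\omega(\bar\partial\varphi)$ is supported in $X$, and
$$u(\chi f)=\langle f(B)P_N1,g\rangle=\langle f,g\rangle.\qquad∎$$

### 4.4. Removing the small boundary strata

**Lemma 4.3.** *Every $g\in N$ is carried by $Y_0$.*

*Proof.* Suppose $g$ is carried by $Y$, where $Y_0\subsetneq Y\subset X$. Let $k=\dim(Y\setminus Y_0)$. Then $Y\setminus Y_0\subset\partial\mathbb B$, and $k\le2m$ by the definition of $\Gamma$.

Stratify $Y$ compatibly with $Y_0$. Each $k$-dimensional stratum $M_0\subset Y\setminus Y_0$ is open in $Y$. We will find an open semialgebraic $M\subset M_0$, with $\dim(M_0\setminus M)<k$, such that $g$ is carried by $Y'=Y\setminus M$. Doing this for these strata one after another lowers $\dim(Y\setminus Y_0)$. The lemma then follows by induction, starting from Lemma 4.2. When $k=0$, integrals over $\mathbb R^k$ below are point evaluations.

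**Step 1: geometry of the stratum.** A real-analytic curve $c(t)$ in $M_0$ extends locally to a holomorphic curve in $V$. Since $c(0)\notin\overline{V\cap\mathbb B}$, the function $|c(\tau)|^2$ of the complex variable $\tau$ has a local minimum at $0$. Thus $\langle c'(0),c(0)\rangle=0$. So every local parametrization $w(t)$ of $M_0$, with partial derivatives $w_a$, satisfies
$$\langle w_a,w\rangle=0,\qquad \langle w_a,w_b\rangle=-\langle w_{ab},w\rangle.\tag{7}$$
The Hermitian Gram matrix of the $w_a$ is therefore symmetric, hence real. It follows that the $w_a$ are independent over $\mathbb C$. After renumbering coordinates, $dz_1\wedge\dots\wedge dz_k$ is nonzero on a dense open subset of $M_0$.

By (S1), for each $l>k$ the functions $z_1,\dots,z_k,z_l$ are algebraically dependent on $M_0$. Choose a nonzero $\nu_l\in\mathbb C[z_1,\dots,z_k,z_l]$ of least degree vanishing on $M_0$. If $\partial_l\nu_l$ vanished on $M_0$, then $d\nu_l=0$ along $M_0$ would force all partial derivatives of $\nu_l$ to vanish there. This would contradict minimality.

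Let $M$ be the subset of $M_0$ where $dz_1\wedge\dots\wedge dz_k$ and all $\partial_l\nu_l$ are nonzero. By analyticity, $\dim(M_0\setminus M)<k$.

Let $\gamma,\gamma'$ denote multi-indices supported in $\{k+1,\dots,d\}$. For smooth $F$ and $|\gamma'|\le|\gamma|$, Leibniz's rule gives
$$\partial^{\gamma'}(\nu^\gamma F)|_M=\delta_{\gamma\gamma'}A_\gamma F|_M,\qquad A_\gamma=\gamma!\prod_l(\partial_l\nu_l)^{\gamma_l}\ne0.\tag{8}$$

**Step 2: a normal form.** Along $M$, the vector fields $\partial_{k+1},\dots,\partial_d,\bar\partial_1,\dots,\bar\partial_d$ span a complement to the complexified tangent space. Hence for $i\le k$,
$$\partial_i=X_i+\sum_{l>k}c_{il}\partial_l+\sum_jc'_{ij}\bar\partial_j\quad\text{along }M,$$
where $X_i$ is a complex tangent field. All coefficients are smooth and semialgebraic. Induction on $\beta_1+\dots+\beta_k$ now gives, for every smooth $\varphi$,
$$(\partial^\beta\varphi)|_M=\sum_\gamma P_{\beta\gamma}\big((\partial^\gamma\varphi)|_M\big)+\sum_{j,\Theta}c_{\beta j\Theta}\,(\Theta\bar\partial_j\varphi)|_M.$$
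The sums are finite, the $P_{\beta\gamma}$ are differential operators on $M$, the $\Theta$ have constant coefficients, and the $c_{\beta j\Theta}$ are smooth semialgebraic functions on $M$.

Let $u$ be the distribution given by the right side of (6). For $\psi\in C_c^\infty(M)$ and $\varphi\in C_c^\infty(\mathbb C^d\setminus Y')$ put
$$u_\gamma(\psi)=\sum_\beta\int_MP_{\beta\gamma}\psi\,d\mu_\beta,\qquad v_j(\varphi)=\sum_{\beta,\Theta}\int_Mc_{\beta j\Theta}\,\Theta\varphi\,d\mu_\beta.$$
For such $\varphi$ we have
$$u(\varphi)=\sum_\gamma u_\gamma\big((\partial^\gamma\varphi)|_M\big)+\sum_jv_j(\bar\partial_j\varphi).\tag{9}$$

**Step 3: holomorphic test functions.** We adapt the Nagel–Rudin construction of peak functions on complex-tangential manifolds [Ru, Ch. 10].

Let $w:O\to M$ be a chart on a ball $O\subset\mathbb R^k$, smooth and bi-Lipschitz on a neighbourhood of $\overline O$. Let $\chi\in C_c^\infty(O)$, regarded also as a function on $M$. Define
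$$c(t)=\int_{\mathbb R^k}\big(1+\tfrac12|w'(t)y|^2\big)^{-m-1}dy,\qquad G_\varepsilon(z)=\varepsilon^{m+1-k/2}\int_O\frac{(\chi/c)(t)\,dt}{(1+\varepsilon-\langle z,w(t)\rangle)^{m+1}}.$$
The function $c$ is smooth and positive, and $G_\varepsilon$ is holomorphic near $\overline{\mathbb B}$. We claim that, as $\varepsilon\to0$:

- (i) $G_\varepsilon$ and all its derivatives tend to $0$ uniformly on compact subsets of $\overline{\mathbb B}\setminus\operatorname{supp}\chi$;
- (ii) $G_\varepsilon|_M\to\chi$ in $C^\infty(M)$;
- (iii) $G_\varepsilon\to0$ weakly in $\mathcal H_m$.

Claim (i) follows from $m+1-k/2>0$.

For (ii), put $R(t,y)=1-\langle w(t),w(t+y)\rangle$. By (5) and (7),
$$\operatorname{Re}R\ge c_0|y|^2,\qquad|\partial_t^aR|\le C_a|y|^2,\qquad R=\tfrac12|w'(t)y|^2+O(|y|^3).$$
A change of variables gives
$$G_\varepsilon(w(t))=\int(\chi/c)(t+\sqrt\varepsilon y)\,\big(1+\varepsilon^{-1}R(t,\sqrt\varepsilon y)\big)^{-m-1}dy.$$
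The integrand and each of its $t$-derivatives are bounded by a constant times $(1+|y|^2)^{-m-1}$, uniformly in $\varepsilon$. Dominated convergence gives the pointwise limit $\chi(t)$, and Arzelà–Ascoli gives locally uniform convergence of all derivatives. Together with (i), this proves (ii).

For (iii), expansion in homogeneous polynomials gives, with $x=r^2\langle w',w\rangle$,
$$\big\langle(1-r\langle\cdot,w\rangle)^{-m-1},(1-r\langle\cdot,w'\rangle)^{-m-1}\big\rangle=\sum_j\frac{(m+1)_j^2}{j!\,(m)_j}x^j=\frac{1+x/m}{(1-x)^{m+2}}.$$
Take $r=(1+\varepsilon)^{-1}$ and use (5):
$$\|G_\varepsilon\|^2\le C\varepsilon^{2m+2-k}\iint_{O\times O}\frac{dt\,dt'}{(\varepsilon+|t-t'|^2)^{m+2}}\le C'\varepsilon^{m-k/2}.$$
This is bounded because $k\le2m$. Since $G_\varepsilon\to0$ pointwise in $\mathbb B$, claim (iii) follows.

**Step 4: all $u_\gamma$ vanish.** Suppose not, and choose $\gamma$ of maximal length with $u_\gamma\ne0$. Choose $\chi$ as in Step 3 with $u_\gamma(A_\gamma\chi)\ne0$. Choose $\eta\in C_c^\infty(\mathbb C^d\setminus Y')$ equal to $1$ near $\operatorname{supp}\chi$, and put $f_\varepsilon=\nu^\gamma G_\varepsilon$.

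By (i), $u((1-\eta)f_\varepsilon)\to0$ and $v_j(\bar\partial_j(\eta f_\varepsilon))=v_j(f_\varepsilon\bar\partial_j\eta)\to0$. All these expressions depend only on jets on $Y$, where $f_\varepsilon$ is defined. Hence (9), (8) and (ii) give
$$\langle f_\varepsilon,g\rangle=u(f_\varepsilon)=u_\gamma(A_\gamma\eta G_\varepsilon|_M)+o(1)\longrightarrow u_\gamma(A_\gamma\chi)\ne0.$$
But the polynomial $\nu^\gamma$ is a bounded multiplier, so $f_\varepsilon\to0$ weakly by (iii). This is a contradiction.

**Step 5: removal of $M$.** By (S2) and the extension principle, each $v_j$ extends to a distribution $\tilde v_j$ supported in $Y$. By (9) and Step 4, the distribution
$$\varphi\mapsto u(\varphi)-\sum_j\tilde v_j(\bar\partial_j\varphi)$$
is supported in $Y'$. It agrees with $u$ on holomorphic polynomials. So $g$ is carried by $Y'$. ∎

### 4.5. The inclusion $\Lambda\subset\Gamma$

Suppose $\zeta\in\Lambda\setminus\Gamma$. Then $\zeta\notin Y_0$. Choose a ball $\Omega$ centred at $\zeta$ such that $|1-\langle z,w\rangle|$ is bounded below on $\Omega\times Y_0$.

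Apply (6) with $Y=Y_0$ and $f=k_z$. This shows that every $g\in N$ extends to a bounded holomorphic function on $\Omega$. By the closed graph theorem, the extension map $N\to H^\infty(\Omega)$ is bounded. Hence the vectors $g_j$ in (4) tend to $0$, uniformly with all derivatives, on a smaller concentric ball $\Omega'$.

The commutator $[M_{z_i}^*,M_{z_i}]$ is diagonal in the monomial basis, with entries $O(1/|\beta|)$ at $z^\beta$. So it is compact. Since $B_i^*=M_{z_i}^*|_N$, (4) gives $\|(z_i-\zeta_i)g_j\|\to0$.

Fix an integer $s\ge0$ with $\tau=2s+m-d-1\ge0$. We use the standard equivalent norm, which can be checked on monomials:
$$\|f\|^2\asymp\sum_{|\beta|\le s}\int_{\mathbb B}|\partial^\beta f|^2(1-|z|^2)^\tau\,dv.$$
For $f=g_j$, the integrals over $\mathbb B\cap\Omega'$ tend to $0$. On $\mathbb B\setminus\Omega'$ write
$$g_j=\sum_i\frac{\overline{z_i-\zeta_i}}{|z-\zeta|^2}\,(z_i-\zeta_i)g_j.$$
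By Leibniz's rule, the remaining integrals are at most $C\sum_i\|(z_i-\zeta_i)g_j\|^2\to0$. Thus $\|g_j\|\to0$, a contradiction. This proves Proposition 4.1 and Theorem B. ∎

Lemma 4.3 and §4.2 also show that a polynomial ideal is dense in $\mathcal H_m$ exactly when $V\cap\mathbb B=\emptyset$ and $\dim(V\cap\partial\mathbb B)\le2m$. For these spaces, this extends the criterion of [Sa] from principal ideals to all ideals.

## 5. Uniqueness: proof of Theorem C

The first assertion is Lemma 2.1(d).

Let $\Sigma$ be the set of right-infinite words. Let $\overline{\mathbb F}$ be the compact space of finite and infinite words with the prefix topology. We view $\mathcal C=C(\overline{\mathbb F})$ as an algebra of diagonal operators on the Fock space. It is the closed span of the cylinder projections $S_\alpha S_\alpha^*$.

**Lemma 5.1.** *The function $\kappa_i(w)=b_w/b_{iw}$ extends to a strictly positive element of $\mathcal C$. Its restriction to $\Sigma$ does not depend on $m$.*

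*Proof.* We use the classical Harnack argument from Martin boundary theory. Let $L=\deg p$ and $a=\min(1,a_1,\dots,a_n)$.

A factorization of $w$ into $j$ words in the support of $p$ has $j\ge|w|/L$. Its contributions to $(1-p)^{1-m}$ and $(1-p)^{-m}$ are in the ratio $(m-1)/(j+m-1)$. Hence
$$0\le b_w-\sum_{w=\gamma v}a_\gamma b_v\le\frac{(m-1)L}{|w|}\,b_w\qquad(|w|\ge1).\tag{10}$$

Fix $\xi\in\Sigma$ and consider nonnegative solutions of
$$h_0=1,\qquad h_j=\sum_{l=1}^La_{\xi_{j+1}\cdots\xi_{j+l}}h_{j+l}\quad(j\ge0).\tag{11}$$
Every solution has $h_j\ge ah_{j+1}$. Substituting this into (11) gives $h_j\le Ch_{j+1}$, with $C$ depending only on $p$. In particular, solutions are strictly positive.

We claim there is at most one solution. Given two solutions $h,h'$, put $t_j=h'_j/h_j$. By (11), $t_j$ is a convex combination of $t_{j+1},\dots,t_{j+L}$. By iteration, $t_0=1$ is a convex combination of any $L$ consecutive terms. These terms differ by factors of at most $C_1=(C/a)^L$. So $h'\ge h/C_1$ for any two solutions.

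If $t=\inf t_j<1$, then $(h'-th)/(1-t)$ is another solution. The inequality just proved then gives $\inf t_j\ge t+(1-t)/C_1$, which is absurd. Thus $h'\ge h$, and by symmetry $h'=h$.

For a finite word $w$, let $\sigma^jw$ be $w$ with its first $j$ letters deleted. Put $h_j^w=b_{\sigma^jw}/b_w$. By (10), $h_j^w\le a^{-j}$, and every pointwise cluster point of $h^w$ as $w\to\xi$ solves (11). So (11) has exactly one solution $h(\xi)$, and $h^w\to h(\xi)$. Therefore $\kappa_i(w)=h_1^{iw}\to h_1(i\xi)>0$ as $w\to\xi$. Finally, (11) does not involve $m$. ∎

**Parts 1 and 2.** We have $W_i=S_i\kappa_i^{1/2}$ and $S_i=W_i(W_i^*W_i)^{-1/2}$. Hence $C^*(W)=C^*(S_1,\dots,S_n)$.

By (10), $I-\Phi_W(I)$ is compact, and therefore so is each $I-\Phi_W^j(I)$. Write $p^j=\sum c_\gamma Z_\gamma$; only words with $|\gamma|\ge j$ occur. For $j\ge|\alpha|$,
$$S_\alpha S_\alpha^*\,\Phi_W^j(I)=\sum_{\gamma\text{ begins with }\alpha}c_\gamma W_\gamma W_\gamma^*.$$
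The left side differs from $S_\alpha S_\alpha^*$ by a compact operator. By Lemma 2.1(c), it follows that $\mathcal C\subset\overline{\operatorname{span}}\{W_\alpha W_\beta^*\}$.

Now let $J$ be a monomial ideal, possibly zero, and let $\mathcal L$ be the set of words not in $J$. Then $N=\ell^2(\mathcal L)$. Compressing to $N$ gives $\mathcal C|_N\subset\mathcal S$, so $\mathcal S$ is the closed span of the operators $B_\alpha\varphi B_\beta^*$ with $\varphi\in\mathcal C|_N$. We also have
$$\varphi B_i=B_i\,\varphi(i\,\cdot),\qquad B_i^*\varphi=\varphi(i\,\cdot)B_i^*,\qquad B_i^*B_j=\delta_{ij}\,\kappa_i\,1_{\{w:\,iw\in\mathcal L\}}.\tag{12}$$

Suppose $J$ is finitely generated. For $w\in\mathcal L$, whether $iw\in\mathcal L$ depends only on a bounded prefix of $w$. So $B_i^*B_i\in\mathcal C|_N$. By (12), $\mathcal S$ is invariant under left multiplication by all $B_i$ and $B_i^*$. Thus $\mathcal S=C^*(B)$. Together with Theorem A, this proves part 1.

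Conversely, suppose $\mathcal S=C^*(B)$. The diagonal part of $B_\alpha B_\beta^*$ is zero for $\alpha\ne\beta$, and lies in $\mathcal C|_N$ for $\alpha=\beta$. Hence $B_i^*B_i\in\mathcal C|_N$. Since $\kappa_i$ is bounded below, uniform continuity gives an integer $R$ with the following property. If $w,w'\in\mathcal L$ share a prefix of length $R$, then $iw\in\mathcal L$ if and only if $iw'\in\mathcal L$.

If $iwj$ were a minimal forbidden word with $|w|\ge R$, then $w$ and $w'=wj$ would violate this property. So there are only finitely many minimal forbidden words, and they generate $J$. This proves part 2.

For $J=0$, the second summand in (1) is now explicit:
$$\pi(W_i)=s_i\,\pi(\kappa_i)^{1/2}.$$
Here the $s_i=\pi(S_i)$ are isometries with $\sum s_is_i^*=I$, and $\pi(\kappa_i)$ is the function $\xi\mapsto h_1(i\xi)$ in their diagonal algebra.

**Part 3.** Ding, Fang and Tang [DFT2, Theorem 1.1] prove the following. For every polynomial ideal and every $m\ge1$, the compressions of the coordinate multipliers to its orthogonal complement in $\mathcal H_m$ commute with each other's adjoints modulo compact operators.

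By §4.1, $C^*(B)/\mathbb K$ is therefore commutative. So every word in the $B_i,B_i^*$ equals some $B_\alpha B_\beta^*$ modulo $\mathbb K\subset\mathcal S$. This gives $\mathcal S=C^*(B)$.

A character of $C^*(B)/\mathbb K$ is evaluation at a point. That point lies on the sphere by the proof of Lemma 2.1(c), and hence lies in $\Lambda$. Conversely, (4) shows that each point of $\Lambda$ defines a character annihilating $\mathbb K$. Proposition 4.1 gives $C^*(B)/\mathbb K\cong C(\Gamma)$.

**Part 4.** Take letters $x,y,z$, with $p=x+y+z$, $m=1$ and
$$J=\big(zx-\tfrac12xz,\ xy\big).$$
The unit vectors $u_k=e_{z^k}$ and $u_k'=e_{z^ky}$ lie in $N$. For $k\ge|\alpha|,|\beta|$, their vector states agree on $B_\alpha B_\beta^*$. Hence
$$\langle Au_k,u_k\rangle-\langle Au_k',u_k'\rangle\to0\qquad(A\in\mathcal S).$$

Since $xz^ky\in J$, we have $B_xu_k'=0$. On the other hand, the vector $v=\sum_{j=0}^k2^{-j}e_{z^jxz^{k-j}}$ lies in $N$, with $\|v\|^2<4/3$ and $\langle B_xu_k,v\rangle=1$. So $\|B_xu_k\|^2>3/4$. Therefore $B_x^*B_x\notin\mathcal S$. ∎

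## References

- [Ag] J. Agler, *The Arveson extension theorem and coanalytic models*, Integral Equations Operator Theory 5 (1982).
- [At] A. Athavale, *On the intertwining of joint isometries*, J. Operator Theory 23 (1990).
- [BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- [BD] C. Bruce, A. Dor-On, *A proof of the Arveson–Douglas conjecture*, arXiv:2611.37464.
- [BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).
- [DFT1] L. Ding, X. Fang, X. Tang, *The homogeneous Arveson–Douglas theorem*, arXiv:2611.41335.
- [DFT2] L. Ding, X. Fang, X. Tang, *Essential normality and Schatten estimates for polynomial submodules of the Drury–Arveson shift*, arXiv:2612.05981.
- [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
- [KS] E. Kakariadis, O. Shalit, *On operator algebras associated with monomial ideals in noncommuting variables*, arXiv:1501.06495.
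- [P1] G. Popescu, *Noncommutative Berezin transforms and model theory*, arXiv preprint, 2007.
- [P2] G. Popescu, *Operator theory on noncommutative domains*, arXiv:math/0703062.
- [P3] G. Popescu, *Berezin transforms on noncommutative polydomains*, arXiv:1304.8043. Our comments refer to the arXiv version.
- [P4] G. Popescu, *Berezin transforms on noncommutative varieties in polydomains*, arXiv:1305.7159.
- [P5] G. Popescu, *Noncommutative domains, universal operator models, and operator algebras, II*, arXiv:2404.09073.
- [Po] S. Pott, *Standard models under polynomial positivity conditions*, J. Operator Theory 41 (1999).
- [Ra] R. M. Range, *Holomorphic Functions and Integral Representations in Several Complex Variables*, Springer, 1986.
- [Ru] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
- [Sa] J. Sampat, *Complete characterization of cyclic polynomials on polyballs*, arXiv:2611.37886.
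- [SS] O. Shalit, B. Solel, *Subproduct systems*, Doc. Math. 14 (2009).
- [VZ] D. Vavitsas, K. Zarvalis, *Non-cyclicity and polynomials in Dirichlet-type spaces of the unit ball*, arXiv:2405.03020.
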